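# Loop-fusion transgression in differential cohomology of every degree

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Write a loop in $X$ as a pair $(\gamma,\gamma')$ of paths with the same endpoints. A cochain or form $f$ on the loop space $LX$ is *fusion* if
$$f(\gamma,\gamma')+f(\gamma',\gamma'')=f(\gamma,\gamma'').$$
If $\gamma(t)=\gamma'(t')$, the loop is a figure of eight. The *figure-of-eight condition* asks that $f$ be the sum of its values on the two lobes, up to a fusion coboundary.

### Known results

**Without connections.** Kottke and Melrose [KM1] proved that transgression lifts to an isomorphism $H^k(M;A)\cong H^{k-1}_{\rm lf}(LM;A)$ for every $k\ge1$ and every abelian group $A$. Their figure-of-eight condition is imposed at $t=t'=\frac12$. In [KM2] they develop the method further, including a version on the double loop space. Connections are left there for future work.

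**With connections.** For $k=2$, the reconstruction of a bundle with connection from its holonomy is due to Barrett [Ba] and Caetano–Picken [CP]. Waldorf [W1] formulated it using fusion maps invariant under thin homotopy. For $k=3$, Waldorf [W2] inverted Brylinski's transgression [Br]. He proved that the homotopy category of gerbes with connection on a connected manifold is equivalent to the category of fusion bundles on $LM$ with a compatible, symmetrizing and superficial connection.

Transgression of differential characters exists in all degrees [BB], and Gajer [G] describes Deligne cohomology through a different construction, geometric loop groups. I know of no inversion of differential transgression to $LM$ for $k\ge4$, or for generalized cohomology.

### New results

We work with Chen spaces, which include all manifolds and all topological spaces. Fix a homomorphism $\rho:A\to V$ from an abelian group to a finite-dimensional real vector space, and let $\hat H^k$ be the associated differential cohomology. The case $\mathbb Z\subset\mathbb R$ gives Cheeger–Simons characters, and $V=0$ gives $H^k(-;A)$.

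The group $\hat H^{k-1}_{\rm lf}(LX)$, defined in §2, uses only the two conditions above. The crossing times $t,t'$ are allowed to vary.

**Theorem A.** *For every $X$ and every $k\ge2$ (and also $k=1$ if $V=0$), transgression lifts to a natural isomorphism*
$$T:\hat H^k(X)\xrightarrow{\ \cong\ }\hat H^{k-1}_{\rm lf}(LX).$$

No reparametrization invariance, thin homotopy invariance or superficiality is assumed. For $V=0$ the crossing times may be fixed at $\frac12$ without changing the group, and one recovers the theorem of [KM1] in singular cochains.

With connections, fixing the crossing times changes the answer, even if one adds reparametrization invariance. Let $\hat H^{k-1}_{\rm inv}(LX)$ be the group of fusion classes such that

* the figure-of-eight condition holds at $t=t'=\frac12$, and
* the curvature is invariant under $(\gamma,\gamma')\mapsto(\gamma\circ\phi,\gamma'\circ\phi')$ for all $\phi,\phi'\in{\rm Diff}^+[0,1]$.

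Let $\mathcal K^p(X)$ be the space of $V$-valued tensors of type $T^*\otimes\Lambda^pT^*$ whose total antisymmetrization vanishes.

**Theorem B.** *For every $X$ and every $k\ge2$ there is a natural isomorphism*
$$\hat H^k(X)\oplus\mathcal K^{k-2}(X)\cong\hat H^{k-1}_{\rm inv}(LX).$$

If $V\ne0$, the extra summand is nonzero on a manifold $M$ whenever $3\le k\le\dim M+2$. For $k=3$ and $\mathbb Z\subset\mathbb R$, a class on the right is exactly the class of a gerbe with connection together with a symmetric 2-tensor. For a Riemannian metric, the resulting curvature is a multiple of the Atiyah–Witten 2-form [At].

The last theorem extends Theorem A to generalized cohomology, to all higher morphisms, and to iterated loop spaces. Its terms are defined in §6.

**Theorem C.** *Let $\hat E$ be the differential cohomology theory given by a spectrum $E$ and a map $E\to HV$, where $V$ is now graded. Let $(X,x_0)$ be connected, and suppose $V^{k-1}=0$.*

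1. *Transgression is an equivalence from the ∞-groupoid of reduced degree $k$ cocycles on $X$ to the ∞-groupoid of degree $k-1$ cocycles on $LX$ with a coherent loop-fusion structure.*
2. *It induces an isomorphism $\hat E^k(X,x_0)\cong\hat E^{k-1}_{\rm lf}(LX)$.*
3. *Suppose $X$ is an $(n-1)$-connected manifold or topological space and $V^{k-1}=\dots=V^{k-n}=0$. Then the analogue of (1) holds for $n$-fold transgression to $L^nX$.*

Parts (1) and (2) cover every generalized cohomology theory in every degree (take $V=0$), higher gerbes with connection, and even differential K-theory.

**Credit for methods.** Section 3 follows the descent argument of [KM1, KM2]. Differentiating a multiplicative function along short paths is a known technique [SW, BP, LS]. In particular, Ludewig and Stoffel [LS] need no thin homotopy invariance for parallel transport. The normal form (6) below is that of linear forms on a vector bundle [BC]. Additive forms on algebraic formal loop spaces are studied in [KV]. The main new ingredient here is the classification of loop-fusion forms in §4.

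## 2. Definitions

### Spaces

A *space* is a Chen space [Ch, BH]. This is a set $X$ with a class of maps $U\to X$, called plots, defined on convex subsets of Euclidean spaces with nonempty interior. Constant maps are plots, plots are closed under smooth precomposition, and being a plot is a local property.

For a manifold the plots are the smooth maps. For a topological space they are all continuous maps. A form or covariant tensor on $X$ is a compatible assignment of such objects to plots. On a manifold this is the usual notion. All forms and tensors take values in $V$.

Put $I=[0,1]$. Let $P=PX$ be the space of plots $I\to X$. A plot $U\to P$, or *family of paths*, is a plot $\gamma:U\times I\to X$. We write $\beta(\gamma)\in\Omega(U)$ for the pullback of $\beta\in\Omega(P)$. If $\gamma$ depends smoothly on further parameters, then so does $\beta(\gamma)$. Set
$$\gamma_t=\gamma(\cdot,t),\qquad \gamma_{[a,b]}(s)=\gamma(a+s(b-a)).$$

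Put $S_0=X$, and for $n\ge1$ put
$$S_n=P\times\{0=t_0<t_1<\dots<t_n=1\}.$$
Evaluation at the marks $t_i$ defines $\varepsilon:S_n\to X^{n+1}$.

The spaces $S_n$ form a semi-simplicial space. The $i$th face deletes $t_i$, restricts the path to the interval spanned by the remaining marks, and rescales affinely. These faces cover the coordinate projections of $X^{\bullet+1}$. We write $\partial$ for the alternating sum of pullbacks along faces. For example,
$$\partial\beta(\gamma,t)=\beta(\gamma_{[t,1]})-\beta(\gamma)+\beta(\gamma_{[0,t]}).$$

For a map $Y\to Z$, let $Y^{[l]}$ be the $l$-fold fibre product. Define
$$LX=S_1^{[2]},\qquad L_8X=S_2^{[2]}.$$
For a topological space, $LX$ is the continuous loop space. For a manifold, it consists of the loops that are smooth on each closed half circle. Let $L_8^{1/2}X\subset L_8X$ be the locus $t=t'=\frac12$. It equals $Y^{[2]}$ for $Y=P\times\{\frac12\}\to X^3$.

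Fusion cochains and forms make sense on any $Y^{[2]}$. For $g$ on $Y$, the difference $\delta g(y,y')=g(y)-g(y')$ is fusion. The operators $\delta$ and $\partial$ commute.

Each plot lies in one path component, so the groups in Theorems A and B are products over components. **We therefore assume that $X$ is nonempty and connected.**

### Differential cochains

Let $C^*$ denote normalized cubical cochains: functions on plots $I^j\to Y$ that vanish on cubes independent of some coordinate. Forms define cochains by integration. Following [CS, HS], put
$$\hat C_q^j(Y)=\{(c,h,\omega)\in C^j(Y;A)\oplus C^{j-1}(Y;V)\oplus\Omega^j(Y):\ \omega=0\text{ if }j<q\},$$
$$D(c,h,\omega)=(dc,\ \omega-\rho c-dh,\ d\omega),\qquad \hat H^q(Y)=H^q(\hat C_q(Y)).$$
The form $\omega$ is the *curvature*. The triples with $\omega=0$ form the *flat* complex $C_{\rm fl}$, whose cohomology we denote by $H_{\rm fl}$.

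Let $\hat H^q_{\rm fus}$ and $H^j_{\rm fl,fus}$ be the cohomology groups of the subcomplexes of fusion cochains. Define
$$\hat H^q_{\rm lf}(LX)=\ker\big(\partial:\hat H^q_{\rm fus}(LX)\to\hat H^q_{\rm fus}(L_8X)\big).$$
We write $\partial_{1/2}$ for $\partial$ followed by restriction to $L_8^{1/2}X$.

### Transgression

For a cube $\sigma$ in $P$, put $\hat\sigma(t,u)=\sigma(u)(t)$ and $(\tau c)(\sigma)=c(\hat\sigma)$. For a form $\omega$ on $X$, put
$$\tau\omega(\gamma)=\int_0^1(\iota_{\partial_t}\gamma^*\omega)|_{U\times\{t\}}\,dt.$$
These definitions agree by Fubini's theorem. The cubical boundary formula and Cartan's formula give
$$d\tau+\tau d={\rm ev}_1^*-{\rm ev}_0^*.\tag{1}$$
In particular, $H_{\rm fl}$ is invariant under smooth homotopy.

Fibre integration is additive under cutting the fibre and is invariant under fibrewise orientation-preserving diffeomorphisms. Hence every form $\omega$ satisfies
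$$\partial\tau\omega=0\quad\text{on }S_2.\tag{2}$$

Set $\tau(c,h,\omega)=(\tau c,-\tau h,\tau\omega)$. Then (1) holds with $D$ in place of $d$. Therefore
$$T=\delta\tau:\hat C_k^j(X)\to\hat C_{k-1}^{j-1}(LX)$$
anticommutes with $D$ and takes values in fusion cochains. It is pullback by evaluation followed by integration over the circle. After forgetting the fusion property, it is thus the usual transgression.

**Lemma 1.** *$T$ maps $\hat H^k(X)$ into $\hat H^{k-1}_{\rm lf}(LX)$.*

*Proof.* Let $y$ be a cocycle. By (1) and (2), $\partial\tau y$ is a flat cocycle on $S_2$. It vanishes on the constant paths with mark $\frac12$, and these form a smooth deformation retract of $S_2$. So $\partial\tau y=D\eta$ for some flat $\eta$, and $\partial Ty=D\delta\eta$. ∎

## 3. The flat case

**Lemma 2.** *Each plot $b:U\to X^{n+1}$ has a lift $s(b):U\to S_n$ with constant, equally spaced marks. For cubes, the lifts can be chosen so that $s(b)$ is independent of every coordinate of which $b$ is independent.*

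*Proof.* Fix $u_0\in U$, taking the origin for cubes. Join $b_{i-1}(u)$ to $b_i(u)$ in three steps. First follow the image under $b_{i-1}$ of the segment from $u$ to $u_0$. Then follow a fixed path to $b_i(u_0)$. Finally follow the image under $b_i$ of the segment from $u_0$ to $u$. Parametrize each piece to be stationary near its ends, and concatenate. ∎

**Proposition 3.** *For every $j$, transgression induces an isomorphism*
$$H^j_{\rm fl}(X)/H^j_{\rm fl}({\rm pt})\cong\ker\big(\partial_{1/2}\text{ on }H^{j-1}_{\rm fl,fus}(LX)\big).$$

*Proof.* Let $\varepsilon:Y\to X^m$ be either $P\to X^2$ or $P\times\{\frac12\}\to X^3$. The sequence
$$0\to C_{\rm fl}(X^m)\xrightarrow{\varepsilon^*}C_{\rm fl}(Y)\xrightarrow{\delta}C_{\rm fl,fus}(Y^{[2]})\to0\tag{3}$$
is exact. Indeed, $\varepsilon^*$ is injective by Lemma 2. If $\delta g=0$, then $g=\varepsilon^*(g\circ s)$. If $f$ is fusion, then $f=\delta g$ for $g(\sigma)=f(\sigma,s(\varepsilon\sigma))$. These cochains are normalized by the second assertion of Lemma 2.

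Since $Y$ deformation retracts onto $X$, the map $\varepsilon^*$ on cohomology is restriction to the diagonal, which is surjective. So the connecting map $b$ of (3) is injective in both cases. It commutes with $\partial$ by naturality. By (1),
$$b(Ty)=p_1^*y-p_0^*y,\tag{4}$$
where $p_0,p_1:X^2\to X$ are the projections.

Thus $\partial_{1/2}x=0$ if and only if $z=b(x)$ satisfies
$$p_{12}^*z-p_{02}^*z+p_{01}^*z=0\quad\text{on }X^3.$$
Classes of the form (4) satisfy this equation. Conversely, restricting the equation to $\{x_0\}\times X^2$ gives $z=p_1^*y-p_0^*y$ with $y=z|_{\{x_0\}\times X}$. Hence $x=Ty$.

Finally, $p_1^*y=p_0^*y$ if and only if $y$ is pulled back from a point. ∎

The group $H^j_{\rm fl}({\rm pt})$ vanishes for $j\ge2$, and also for $j=1$ if $V=0$. With Lemma 1, this proves Theorem A for $V=0$, with either fixed or varying crossing times.

## 4. Classification of loop-fusion forms

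Let $\mathcal T^p(X)$ be the space of tensors of type $T^*\otimes\Lambda^pT^*$. Identify a $(p+1)$-form $\omega$ with the tensor $v\mapsto\iota_v\omega$, and call such tensors *alternating*. Antisymmetrization gives
$$\mathcal T^p=\Omega^{p+1}\oplus\mathcal K^p.$$
For $\nu\in\mathcal T^p(X)$ define $J\nu\in\Omega^p(P)$ by
$$J\nu(\gamma)=\int_0^1\big((\gamma^*\nu)(\partial_t)\big)\big|_{U\times\{t\}}\,dt.$$
On alternating tensors, $J=\tau$.

Call $\beta\in\Omega^q(P)$ *additive* if $\partial\beta=0$ on $S_2$. Call it *weakly additive* if $\partial\beta$ vanishes on all plots whose mark $t$ is constant.

Similarly, a fusion form $F$ on $LX$ is *loop-fusion* if $\partial F=0$. It is *weakly loop-fusion* if $\partial F$ vanishes on all plots whose marks $t,t'$ are constant.

By change of variables, $J\nu$ is weakly additive and invariant under each fixed element of ${\rm Diff}^+(I)$. The same then holds for $dJ\nu$.

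**Lemma 4.** *Let $Q\subset\mathbb R^m$ be convex with nonempty interior $Q^\circ$, and let $q\ge1$. Every weakly additive $\beta\in\Omega^q(PQ)$ can be written uniquely as*
$$\beta=J\nu+dJ\mu,\qquad\nu\in\mathcal T^q(Q),\quad\mu\in\mathcal T^{q-1}(Q).\tag{5}$$

*Proof.* On a family of constant paths, weak additivity reads $\beta=2\beta$. So $\beta$ vanishes on such families.

Let $e_h(x,v)$ be the path $s\mapsto x+hsv$. In multi-index notation,
$$e_1^*\beta=\sum\lambda_{\mathbf a\mathbf b}(x,x+v)\,dv^{\mathbf a}\wedge dx^{\mathbf b},$$
with coefficients smooth on $Q\times Q$. Treating $h$ as a parameter, we get
$$e_h^*\beta=\sum h^{|\mathbf a|}\lambda_{\mathbf a\mathbf b}(x,x+hv)\,dv^{\mathbf a}\wedge dx^{\mathbf b}.$$
On $Q^\circ\times\mathbb R^m$, the derivative $\Lambda=\frac{d}{dh}\big|_0e_h^*\beta$ therefore has the form $\sum v^i\alpha_i+\sum dv^i\wedge\mu_i$. Here $\alpha_i$ and $\mu_i$ are forms in $x$, smooth on all of $Q$. With $\nu_i=\alpha_i-d\mu_i$ this becomes
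$$\Lambda=\sum_i v^i\nu_i+d\Big(\sum_i v^i\mu_i\Big).\tag{6}$$
Put $\nu=\sum dx^i\otimes\nu_i$ and $\mu=\sum dx^i\otimes\mu_i$.

Let $\gamma$ be a family in $Q^\circ$, and put $B(t)=\beta(\gamma_{[0,t]})$. Then $B$ is smooth in $t$ and $B(0)=0$. For $0<t<t+h<1$, weak additivity gives
$$B(t+h)-B(t)=\beta(\gamma_{[t,t+h]}).$$
By Taylor's formula,
$$\gamma(u,t+hs)=\gamma_t(u)+hs\,\dot\gamma_t(u)+h^2R(u,h,s)$$
with $R$ smooth.

Locally in $u$, and for small $h,r\ge0$, the family $\gamma_t+hs\dot\gamma_t+rR$ lies in $Q^\circ$. Let $G(h,r)$ be the value of $\beta$ on it. Then $G$ is smooth in $(h,r)$, and
$$B'(t)=\frac d{dh}\Big|_0G(h,h^2)=\frac d{dh}\Big|_0G(h,0)=(\gamma_t,\dot\gamma_t)^*\Lambda.$$
Integrating in $t$ and using (6) proves (5) on $\gamma$. For a general family, apply this to $(1-r)\gamma+rw$ with $w\in Q^\circ$, and let $r\to0$.

For uniqueness, note that $e_h^*J\nu=h\sum v^i\nu_i+O(h^2)$, with a smooth remainder, and likewise for $\mu$. So (5) implies (6). In (6), the terms containing $dv$ determine $\mu$, and the other terms then determine $\nu$. ∎

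The next lemma is where the varying cut is used.

**Lemma 5.** *If the form $\beta$ in Lemma 4 is additive, then $\mu$ and $\nu$ are alternating.*

*Proof.* The form $d\beta=dJ\nu$ is also additive, so it suffices to prove the assertion about $\mu$ for every $q$. Put $p=q-1$. There is nothing to prove if $p=0$.

Fix $x\in Q^\circ$ and vectors $w_1,\dots,w_p$. For small $(r,y)\in\mathbb R\times\mathbb R^{p-1}$, put
$$f(r,y)=x+rw_1+\sum_{j\ge2}y_jw_j.$$
Write $f^*(\mu(w_1))=m(r,y)\,dr\wedge dy$, where $dy=dy_2\wedge\dots\wedge dy_p$. Fix a small $r_0<0$. Consider the family
$$\sigma_{ab}(s)=f(a+s(b-a),y)$$
with parameters $(a,b,y)$, where $r_0<a<b$.

Cut $\sigma_{r_0b}$ at the varying time $(a-r_0)/(b-r_0)$. Additivity gives
$$\beta(\sigma_{ab})=\beta(\sigma_{r_0b})-\beta(\sigma_{r_0a}).$$
Each term on the right is a $(p+1)$-form pulled back from a $p$-dimensional parameter space. Hence $\beta(\sigma_{ab})=0$. Also $J\nu(\sigma_{ab})=0$, because $f^*\nu=0$ for dimensional reasons.

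Put $g_s(a,b,y)=(a+s(b-a),y)$. Then
$$J\mu(\sigma_{ab})=(b-a)\int_0^1g_s^*(m\,dr\wedge dy)\,ds.$$
The form $m\,dr\wedge dy$ has top degree, so it is closed. Since $g_s^*dr=da+s\,d(b-a)$, we obtain
$$0=dJ\mu(\sigma_{ab})=\Big(\int_0^1m\circ g_s\,ds\Big)\,db\wedge da\wedge dy.$$
Letting $a,b,y\to0$ gives $\mu_x(w_1)(w_1,w_2,\dots,w_p)=0$. So $\mu$ is alternating on $Q^\circ$, and by continuity on $Q$. ∎

**Proposition 6.** *Let $X$ be any space and let $q\ge1$. The weakly loop-fusion $q$-forms on $LX$ are exactly the forms*
$$F=\delta(J\nu+dJ\mu),\qquad\nu\in\mathcal T^q(X),\quad\mu\in\mathcal K^{q-1}(X),\tag{7}$$
*and $F$ determines $(\nu,\mu)$. Moreover, $F$ is loop-fusion if and only if $\mu=0$ and $\nu$ is alternating.*

*In particular, $T$ is a bijection from $\Omega^{q+1}(X)$ to the loop-fusion $q$-forms, and $T\omega$ is closed if and only if $\omega$ is closed.*

*Proof.* Every form (7) is weakly loop-fusion, and $T\omega$ is loop-fusion by (2). We prove the converses and uniqueness in three steps.

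*Step 1: existence when $X=Q$ is convex.* Lemma 2, applied to the identity plot, gives smooth sections $s:Q^{n+1}\to S_n$ with constant marks. Put
$$\beta_0(\gamma)=F(\gamma,s\varepsilon\gamma).$$
By fusion, $F=\delta\beta_0$.

On plots with constant marks we have $\delta\partial\beta_0=0$. On those plots, therefore,
$$\partial\beta_0=\varepsilon^*\kappa,\qquad\kappa:=s^*\partial\beta_0\in\Omega^q(Q^3).$$
If $F$ is loop-fusion, this holds on all plots.

Pull back $\partial\partial\beta_0=0$ along $s:Q^4\to S_3$. This gives
$$\kappa(x,y,z)=\kappa(w,y,z)-\kappa(w,x,z)+\kappa(w,x,y).$$
Fix $w$ and put $\lambda=\kappa(w,\cdot,\cdot)$, so that $\kappa=\partial\lambda$. Then $\beta=\beta_0-\varepsilon^*\lambda$ satisfies $\delta\beta=F$. It is weakly additive, and it is additive if $F$ is loop-fusion.

Apply Lemma 4 to $\beta$. If $\alpha$ is the alternating part of $\mu$, then $\delta dJ\alpha=-\delta J(d\alpha)$ by (1). Absorbing this term into $\nu$ gives (7). In the loop-fusion case, Lemma 5 shows that the resulting $\mu$ is zero and the resulting $\nu$ is alternating.

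*Step 2: uniqueness when $X=Q$ is convex.* Suppose $\beta=J\nu+dJ\mu$ satisfies $\delta\beta=0$, with $\mu\in\mathcal K^{q-1}$. Then $\beta=\varepsilon^*\lambda$ for $\lambda=s^*\beta$. Weak additivity gives $\lambda(x,y)=\lambda(w,y)-\lambda(w,x)$.

Put $\alpha=\lambda(w,\cdot)\in\Omega^q(Q)$. By (1),
$$\beta={\rm ev}_1^*\alpha-{\rm ev}_0^*\alpha=J(d\alpha)+dJ\alpha.$$
Lemma 4 gives $\mu=\alpha$ and $\nu=d\alpha$. Since $\mathcal K^{q-1}\cap\Omega^q=0$, both vanish.

*Step 3: general $X$.* For each plot $f:Q\to X$, apply Steps 1 and 2 to $(Lf)^*F$. By uniqueness, the resulting tensors are compatible with maps of plots. They therefore define tensors $\nu,\mu$ on $X$, and these are the only possible solution of (7). If $F$ is loop-fusion, then $\mu=0$ and $\nu$ is alternating.

After subtracting $\delta(J\nu+dJ\mu)$, we may assume that $(Lf)^*F=0$ for every plot $f$. It remains to show that $F=0$.

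Let $(\gamma,\gamma')$ be a family of loops over $U$, and fix $u_0\in U$. Choose a smooth family $c$ of paths in $U\times I$ which runs along the segments
$$(u,0)\to(u_0,0)\to(u_0,1)\to(u,1)$$
during the three thirds of $I$. Use parametrizations that are independent of $u$ and stationary near the corners.

The family of loops $(\gamma,\gamma\circ c)$ factors through $L(U\times I)$, by means of the plot $\gamma:U\times I\to X$. So $F(\gamma,\gamma\circ c)=0$, and likewise for $\gamma'$. By fusion,
$$F(\gamma,\gamma')=F(\gamma\circ c,\gamma'\circ c).$$

Now cut at the constant times $\frac13$ and $\frac23$. On the first and last thirds the two paths coincide, so these pieces contribute zero by fusion. The middle piece is independent of $u$, so it contributes zero because $q\ge1$. Hence $F=0$.

The assertion about closed forms follows from $dT=-Td$ and the injectivity of $T$ in the next degree. ∎

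## 5. Proofs of Theorems A and B

Put $q=k-1\ge1$, and let $Z$ denote closed forms. Projection to the curvature gives exact sequences
$$0\to H^k_{\rm fl}(X)\to\hat H^k(X)\to Z^k(X)\xrightarrow{o}H^{k+1}_{\rm fl}(X),\tag{8}$$
$$0\to H^q_{\rm fl,fus}\to\hat H^q_{\rm fus}\to Z^q_{\rm fus}\xrightarrow{o'}H^{q+1}_{\rm fl,fus}.\tag{9}$$
Sequence (9) holds on each of $LX$, $L_8X$ and $L_8^{1/2}X$. Transgression maps (8) to (9), with $To=-o'T$.

**Lemma 7.** *$T$ is injective on $\hat H^k(X)$. Its image contains every class $x\in\hat H^q_{\rm fus}(LX)$ such that $\partial_{1/2}x=0$ and ${\rm curv}(x)=T\omega$ for some $\omega\in Z^k(X)$.*

*Proof.* If $Ty=0$, then $y$ is flat by Proposition 6. Hence $y=0$ by (9) and Proposition 3.

Let $x$ be as stated. Then $To(\omega)=-o'({\rm curv}\,x)=0$, so $o(\omega)=0$ by Proposition 3. Thus $\omega$ is the curvature of a class $y$, and $x-Ty$ is flat.

By Lemma 1, $\partial_{1/2}(x-Ty)=0$. By the injectivity in (9) on $L_8^{1/2}X$, this equation also holds in flat fusion cohomology. Proposition 3 now gives $x-Ty=Ty'$ for a flat class $y'$. ∎

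**Proof of Theorem A.** By Lemma 1, $T$ takes values in $\hat H^q_{\rm lf}(LX)$. The curvature of any class in this group is a closed loop-fusion form. By Proposition 6, it equals $T\omega$ with $\omega$ closed. Lemma 7 completes the proof. ∎

**Proof of Theorem B.** For $\mu\in\mathcal K^{q-1}(X)$ put
$$a(\mu)=[(0,\ \delta J\mu,\ d\delta J\mu)].$$
This class lies in $\hat H^q_{\rm inv}(LX)$, because $J\mu$ is weakly additive and invariant. Every class $Ty$ lies there too. We show that $(y,\mu)\mapsto Ty+a(\mu)$ is bijective.

Suppose $Ty+a(\mu)=0$. Uniqueness in Proposition 6, applied to the curvature, gives $\mu=0$. Then $y=0$ by Lemma 7.

Now let $x\in\hat H^q_{\rm inv}(LX)$ have curvature $F$. Given constant crossing times $t,t'$, choose $\phi,\phi'\in{\rm Diff}^+(I)$ sending $\frac12$ to $t,t'$ respectively. The lobes of $(\gamma\circ\phi,\gamma'\circ\phi')$ are reparametrizations of those of $(\gamma,\gamma')$. So invariance and $\partial_{1/2}F=0$ imply that $F$ is weakly loop-fusion.

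By Proposition 6,
$$F=T\omega+\delta J\nu'+\delta dJ\mu,\qquad\omega\in\Omega^k(X),\quad\nu'\in\mathcal K^q(X),\quad\mu\in\mathcal K^{q-1}(X).$$
Then $0=dF=\delta\big(J(-d\omega)+dJ\nu'\big)$. Uniqueness in degree $q+1$ gives $d\omega=0$ and $\nu'=0$. Lemma 7 now applies to $x-a(\mu)$. ∎

**Example.** Although $\mathcal K^0=0$, the midpoint condition alone is insufficient even for $k=2$. Take $X=\mathbb R$ with coefficients $\mathbb Z\subset\mathbb R$, and put
$$\beta(\gamma)=\sum_{n\ge0}\ \sum_{i=0}^{2^n-1}\big(\gamma((i+1)2^{-n})-\gamma(i2^{-n})\big)^2.$$
On a plot, each derivative of the $n$th term is locally $O(2^{-n})$. So $\beta$ is smooth. Moreover
$$\partial\beta(\gamma,\tfrac12)=-(\gamma(1)-\gamma(0))^2.$$
Hence $f=\delta\beta$ is a fusion function with $\partial_{1/2}f=0$. It is not constant, so $(0,f,df)$ has nonzero curvature. But $\hat H^2(\mathbb R)=0$.

## 6. Generalized cohomology and coherent structures

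### Definitions

We work in the stable ∞-category of spectra, regard cochain complexes as spectra, and write $H^j=\pi_{-j}$. We write ${\rm Tot}$ for the limit of a semi-cosimplicial spectrum. For complexes this is the total complex. Universal signs in the identifications below are suppressed.

Let $V$ be a graded real vector space, finite-dimensional in each degree. Let $E\to HV$ be a map of spectra with fibre $E_{\rm fl}$. Write $E(Y)$ for the spectrum of maps from ${\rm Sing}\,Y$ to $E$, where ${\rm Sing}\,Y$ is the simplicial set of plots $\Delta^j\to Y$.

Grade $V$-valued forms by total degree. As in [HS, BNV], put
$$\hat E_k(Y)=E(Y)\times_{HV(Y)}\Omega^{\ge k}(Y),\qquad\hat E^k(Y)=H^k\hat E_k(Y).$$
The ∞-groupoid of degree $k$ cocycles is $\Omega^\infty\Sigma^k\hat E_k(Y)$. The reduced version $\hat E_k(Y,y_0)$ is the fibre of restriction to $y_0$. There is a natural fibre sequence
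$$E_{\rm fl}(Y)\to\hat E_k(Y)\to\Omega^{\ge k}(Y).\tag{10}$$

For a contravariant functor $G$ from spaces to spectra, define
$${\rm Fus}_nG={\rm cofib}\big({\rm Tot}\,G(S_n^{[\bullet+1]})\to G(S_n)\big),\qquad {\rm LF}\,G(X)=\Sigma\,{\rm Tot}\,{\rm Fus}_\bullet G.$$
Note that ${\rm Fus}_0G=0$. The two Tot towers build ${\rm LF}\,G(X)$ from the spectra
$$\Sigma^{3-n-l}G(S_n^{[l]}),\qquad n\ge1,\quad l\ge2.\tag{11}$$

A cocycle of ${\rm LF}\,G(X)$ thus consists of a cocycle on $LX$, a fusion isomorphism on $P^{[3]}$, a figure-of-eight isomorphism on $L_8X$, and all higher compatibilities. This is what we mean by a *coherent loop-fusion structure*. Iterating the operation ${\rm LF}$ defines such structures on $L^nX$. We also put
$$\hat E^q_{\rm lf}(LX)=\ker\big(\partial:H^q{\rm Fus}_1\hat E_q\to H^q{\rm Fus}_2\hat E_q\big).$$

The description (11) has two consequences.

**(a)** For $G=\Omega^{\ge q}$, the spectra ${\rm Fus}_nG$ and ${\rm LF}\,G$ have no cohomology below degree $q$. In degree $q$ their cohomology consists of the closed fusion forms and the closed loop-fusion forms, respectively.

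**(b)** If $G\to G'$ is an isomorphism on $H^{\le r}$ at every $S_n^{[l]}$, then ${\rm LF}\,G(X)\to{\rm LF}\,G'(X)$ is an isomorphism on $H^{\le r}$.

To see (b), note that vanishing of $H^{\le r}$ is preserved by desuspensions, extensions and limits. So $H^{\le r}{\rm LF}\,G$ depends only on the truncation of $G$ to cohomological degrees $\le r$.

### The topological case

Let $G$ be the functor defined by a spectrum, such as $E$ or $E_{\rm fl}$. All face maps of $S_\bullet$ are smooth homotopy equivalences, and the semi-simplex category has contractible nerve. Therefore the projection
$${\rm Tot}\,G(S_\bullet)\to G(S_0)=G(X)\tag{12}$$
is an equivalence. Its inverse, followed by the maps $G(S_n)\to{\rm Fus}_nG$, defines
$$T:G(X)\to\Sigma^{-1}{\rm LF}\,G(X).$$

The inverse of (12) is induced by the maps
$$\Delta^n\times S_n\to X,\qquad(u,\gamma,t)\mapsto\gamma\Big(\sum u_it_i\Big).$$
For $n=1$ this is evaluation. So the image of $Ty$ on $LX$ is the difference of the evaluation homotopies along the two halves of the loop. That is the usual transgression.

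We use one standard fact. If a map of simplicial sets is degreewise surjective, then its target is the homotopy colimit of its Čech nerve. Indeed, in each degree the Čech nerve is the nerve of an equivalence relation, which is equivalent to its quotient set.

By Lemma 2, this applies to ${\rm Sing}\,S_n\to{\rm Sing}\,X^{n+1}$. We obtain cofibre sequences, compatible with faces,
$$G(X^{n+1})\to G(S_n)\to{\rm Fus}_nG.\tag{13}$$
Applied to $X\to{\rm pt}$, the same fact gives ${\rm Tot}\,G(X^{\bullet+1})\simeq G({\rm pt})$. Totalizing (13) therefore gives a cofibre sequence
$$G({\rm pt})\to G(X)\xrightarrow{T}\Sigma^{-1}{\rm LF}\,G(X).$$
Hence
$$T:G(X,x_0)\xrightarrow{\ \simeq\ }\Sigma^{-1}{\rm LF}\,G(X).\tag{14}$$

### Proof of Theorem C(1)

Put $q=k-1$. By (10), and by (12) for $E_{\rm fl}$,
$${\rm Tot}\,\hat E_q(S_\bullet)\simeq\hat E_q(X)\times_{\Omega^{\ge q}(X)}{\rm Tot}\,\Omega^{\ge q}(S_\bullet).$$
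By definition,
$$\hat E_k(X)\simeq\hat E_q(X)\times_{\Omega^{\ge q}(X)}\Omega^{\ge k}(X).$$

Give ${\rm Tot}\,\Omega^{\ge q}(S_\bullet)$ the differential $\partial+(-1)^nd$ on its $n$th column. By (1) and (2),
$$\Omega^{\ge k}(X)\to{\rm Tot}\,\Omega^{\ge q}(S_\bullet),\qquad\omega\mapsto(\omega,\tau\omega,0,0,\dots)$$
is a chain map over $\Omega^{\ge q}(X)$. Base change gives the first arrow in
$$T:\hat E_k(X)\to{\rm Tot}\,\hat E_q(S_\bullet)\to\Sigma^{-1}{\rm LF}\,\hat E_q(X).$$
This construction is natural in $X$ and does not use connectedness. It covers the topological transgression.

Restricting to reduced cocycles gives a map of fibre sequences
$$\begin{array}{ccccc}
E_{\rm fl}(X,x_0)&\to&\hat E_k(X,x_0)&\to&\Omega^{\ge k}(X,x_0)\\
\downarrow&&\downarrow&&\downarrow\\
\Sigma^{-1}{\rm LF}\,E_{\rm fl}(X)&\to&\Sigma^{-1}{\rm LF}\,\hat E_q(X)&\to&\Sigma^{-1}{\rm LF}\,\Omega^{\ge q}(X).
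\end{array}$$
The left arrow is an equivalence by (14).

By (a), the two terms on the right have no cohomology below degree $k$. In degree $k$, the right arrow is $\omega\mapsto\delta\tau\omega$, from reduced closed forms to closed loop-fusion forms. We check that it is bijective, one form degree at a time.

* The 0-form component of a reduced closed form vanishes, because $X$ is connected.
* There are no 1-form components on $X$ and no 0-form components on $LX$, because $V^{k-1}=0$.
* On all remaining components the map is bijective by Proposition 6.

The five lemma shows that the middle arrow is an isomorphism on $H^j$ for all $j\le k$. Equivalently, it becomes an equivalence after applying $\Omega^\infty\Sigma^k$. ∎

### Proof of Theorem C(2)

The map $T$ takes values in $\ker\partial$, because it factors through ${\rm LF}$.

For $G=E_{\rm fl}$, the sequences (13) with $n=1,2$ replace (3). Formula (4) still holds, because $Ty$ is the class $p_1^*y-p_0^*y$ equipped with a nullhomotopy over $P$. The proof of Proposition 3 therefore gives, for every $j$,
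$$E^j_{\rm fl}(X,x_0)\cong\ker\big(\partial\text{ on }H^{j-1}{\rm Fus}_1E_{\rm fl}\big).$$

By (10) and (a), the exact sequences (8) and (9) hold for $\hat E$, with reduced groups on $X$. We have just shown that $T$ is a bijection from reduced closed forms to closed loop-fusion forms. These are all the inputs to the proofs of Lemma 7 and Theorem A. Those proofs now apply with $\partial$ in place of $\partial_{1/2}$. ∎

### Proof of Theorem C(3)

For a product $K$ of finite connected graphs, let $Y^K$ be the space of maps $K\to Y$ that are plots on each cube. Let $\mathcal C_j$ be the class of spaces $Y$ for which $Y^K$ is nonempty and connected whenever $K$ has at most $j$ factors. Thus $\mathcal C_0$ is the class of connected spaces.

A $j$-connected topological space lies in $\mathcal C_j$, since $\dim K\le j$. So does a $j$-connected manifold. Indeed, by the Stone–Weierstrass theorem and a tubular neighbourhood retraction, a continuous homotopy can be replaced by one that is smooth on each cube.

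For $m\ge1$, cutting at the marks gives a map $S_m^{[l]}Y\to Y^\Theta$. Here $\Theta$ is the graph with vertices $0,\dots,m$ and with $l$ edges between consecutive vertices. This map is a smooth homotopy equivalence. An inverse makes the edges stationary near their ends and concatenates them with equally spaced marks. The required homotopies interpolate the marks and the reparametrizations.

Consequently, $Y\in\mathcal C_j$ implies $S_m^{[l]}Y\in\mathcal C_{j-1}$. By (b) and induction we obtain:

**(c)** If $G\to G'$ is an isomorphism on $H^{\le r}$ on connected spaces, then ${\rm LF}^jG\to{\rm LF}^jG'$ is an isomorphism on $H^{\le r}$ on spaces in $\mathcal C_j$.

Put $\overline G(Y)={\rm cofib}(G({\rm pt})\to G(Y))$. A choice of base point splits $G(Y)$ as $G({\rm pt})\oplus\overline G(Y)$. Suppose $V^{r-1}=0$. Part (1), applied both to $Y$ and to a point, shows that
$$\overline T:\overline{\hat E_r}\to\Sigma^{-1}\,\overline{{\rm LF}\,\hat E_{r-1}}$$
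is an isomorphism on $H^{\le r}$ for every connected $Y$.

The operation ${\rm LF}$ is exact and annihilates constant functors. So ${\rm LF}^j\overline T\simeq{\rm LF}^jT$ for $j\ge1$. Apply (c) with $r=k-j$ for $j=1,\dots,n-1$. Together with part (1), this shows that every arrow in
$$\hat E_k(X,x_0)\to\Sigma^{-1}{\rm LF}\,\hat E_{k-1}(X)\to\dots\to\Sigma^{-n}{\rm LF}^n\hat E_{k-n}(X)$$
is an isomorphism on $H^{\le k}$. Applying $\Omega^\infty\Sigma^k$ gives the asserted equivalence. ∎
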